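\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pc}[1]{\textup{\textbf{p-\#}\textsc{#1}}}

\title{Short proofs for the complexity of counting\\ even and odd induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jerrum and Meeks proved that counting the $k$-vertex induced subgraphs with a given property is \#W[1]-complete whenever the property forces the parity of the number of edges. They also proved that the numbers of even and of odd $k$-vertex induced subgraphs can be approximated by an FPTRAS. We give short proofs of both theorems. Hardness follows from one cancellation identity, which recovers the number of colourful cliques directly from the uncoloured problem. Approximability follows from a dimension count, which replaces the Ramsey-theoretic case analysis and gives a running time polynomial in all parameters.
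\end{abstract}

\section{Introduction}

Call a graph \emph{even} or \emph{odd} according to the parity of its number of edges. This paper is about the following pair of problems.

\begin{quote}
\pc{Even Subgraph} (respectively \pc{Odd Subgraph})\\
\textit{Input:} A graph $G$ and a positive integer $k$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many sets $U$ of $k$ vertices is $G[U]$ even (respectively odd)?
\end{quote}

Jerrum and Meeks \cite{JM} showed that both are \#W[1]-complete. Their main hardness theorem is more general: it covers every computable property of labelled graphs that is satisfiable at infinitely many sizes and that, at each size, admits only one parity. They also showed that both problems can be approximated efficiently, because a large graph with one subgraph of the desired parity has many. We reprove both results at full strength.

In Section~\ref{exact} we prove the hardness theorem. We take a graph with $k$ vertex colours, delete the edges between some pairs of colours, and add up the resulting counts with alternating signs. A set of $k$ vertices survives the cancellation only if it spans an edge for every pair of colours. This already forces it to be a colourful clique, so nothing further is needed to enforce colourfulness.

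In Section~\ref{approx} we prove the approximation theorem. The parity of the number of edges in a $k$-set is a function on $k$-sets, and all its images under permutations of the $n$ vertices lie in a space of dimension at most $n^2$. It follows that at most $n^2$ permuted copies of the family of desired sets cover all $k$-sets, so the family is empty or large. We also recover the characterisation and the decision algorithms of \cite{JM}, although the two main proofs do not use them.

First we fix notation (Section~\ref{notation}), list the facts we take from complexity theory (Section~\ref{param}), and compare our arguments with the existing ones (Section~\ref{previous}).

\subsection{Notation and definitions}
\label{notation}

Graphs are simple, $e(G)$ is the number of edges of $G$, and $\overline{G}$ is its complement. Let $[k]=\{1,\dots,k\}$. For a set $V$, let $V^{(k)}$ be the family of its $k$-element subsets and $V^{\underline{k}}$ the set of $k$-tuples of distinct elements of $V$. A \emph{colouring} is any map $f\colon V\to[k]$. A set or tuple is \emph{colourful} if it has exactly one vertex of each colour.

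We identify the labelled graphs on $k$ vertices with the graphs on vertex set $[k]$, and write $\mathcal{L}(k)$ for the set of these. For $G=(V,E)$ and $\mathbf{v}=(v_1,\dots,v_k)\in V^{\underline{k}}$, the graph $G[\mathbf{v}]\in\mathcal{L}(k)$ has $ij$ as an edge exactly when $v_iv_j\in E$.

A \emph{property} is a sequence $\Phi=(\phi_1,\phi_2,\dots)$ of maps $\phi_k\colon\mathcal{L}(k)\to\{0,1\}$, with $k\mapsto\phi_k$ computable. It need not be invariant under relabelling. The problem \pc{ISWP}$(\Phi)$ asks, given $G=(V,E)$ and the parameter $k$, for
\[
Z_k(G)=\sum_{\mathbf{v}\in V^{\underline{k}}}\phi_k(G[\mathbf{v}]).
\]
In the multicolour version \pc{MISWP}$(\Phi)$, a colouring $f\colon V\to[k]$ is also given, and the sum is restricted to colourful tuples.

\subsection{Parameterised counting complexity}
\label{param}

An \emph{fpt Turing reduction} is an oracle algorithm that runs in time $g(k)n^{O(1)}$ and whose queries have parameter at most $g(k)$, for some computable $g$. We use two basic theorems of Flum and Grohe \cite{FG}; see also \cite[Chapter~14]{FGbook}.
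\begin{enumerate}
\item[(F1)] Counting the $k$-cliques of a graph, with parameter $k$, is \#W[1]-complete.
\item[(F2)] Counting the tuples that satisfy a given quantifier-free formula in a given finite relational structure, with the length of the formula as parameter, is in \#W[1].
\end{enumerate}
The problem \pc{Multicolour Clique} asks for the number of colourful $k$-cliques in a graph with a colouring $f\colon V\to[k]$. It is \#W[1]-hard by (F1) and a standard construction. Given $(V,E)$, take the vertex set $V\times[k]$, give $(v,i)$ colour $i$, and join $(u,i)$ to $(v,j)$ when $uv\in E$ and $i\neq j$. Each $k$-clique then gives rise to exactly $k!$ colourful ones.

A \emph{randomised approximation scheme} receives an instance and $\epsilon,\delta\in(0,1)$, and with probability at least $1-\delta$ returns the answer with relative error at most $\epsilon$. It is an \emph{FPRAS} if its running time is polynomial in the input size, $1/\epsilon$ and $\log(1/\delta)$. It is an \emph{FPTRAS} if a further factor depending only on $k$ is allowed.

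\subsection{Relationship to previous work}
\label{previous}

The reduction in \cite{JM} makes oracle calls on graphs obtained by deleting the edges between pairs of colours, and we use the same graphs. It then solves a linear system, shown to be non-singular by a decomposition theorem for meet-matrices. A second reduction removes the colours.

The alternating sum $\alpha(\phi_k)$ of Section~\ref{identity} was identified as a hardness criterion by Roth and Schmitt \cite{RS}, who observed that it is non-zero under a parity condition. Their proof expands induced subgraph counts into homomorphism counts and applies the complexity monotonicity theorem of Curticapean, Dell and Marx \cite{CDM}. The shortest earlier route that we know is that of Curticapean and Neuen \cite[Lemmas 3.3 and A.3]{CN}; see also \cite{DRSW} and \cite[Appendix~E]{CDNW}. It has two stages. The count is first expanded as a linear combination of non-induced subgraph counts. One colourful term is then extracted by inclusion--exclusion over both vertex colours and pairs of colours. Inclusion--exclusion over edge colours appears earlier, for matchings, in \cite{CM}.

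Our reduction rests on the same cancellation principle, but omits the expansion and the inclusion--exclusion over vertex colours. What remains is checked one tuple at a time, and handles labelled properties, with or without colours, in a single step. The recent direct reduction of Curticapean and Liu \cite{CL} does not apply here. It requires a restriction of the property, or of its negation, that is the OR of the edges of a large clique, whereas parity changes whenever an edge is added.

The density theorem behind the FPTRAS is proved in \cite{JM} by Ramsey's theorem and a case analysis of vertex replacements in cliques. It can also be deduced from a lemma of Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite[Lemma 5.1.6]{ABPSS}, proved by induction: for $d\le k\le n-d$, a polynomial of degree $d$ that is non-zero somewhere on the weight-$k$ vectors of $\{0,1\}^n$ is non-zero on at least $\binom{n-2d}{k-d}$ of them. That lemma, and its refinement by spectral methods in \cite{ABSS}, give better constants than ours, and the lemma also suffices for an FPRAS. Our proof has neither induction nor cases. Its tool, Lemma~\ref{cover}, is an instance of the uncertainty principle of Goldstein, Guralnick and Isaacs \cite{GGI} (see also \cite{CFL}), and we include the short proof. Only its application to this problem is ours.

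\section{Exact counting}
\label{exact}

We prove an identity in Section~\ref{identity}, and read it as a reduction in Section~\ref{reduction}.

\subsection{A cancellation identity}
\label{identity}

Let $G=(V,E)$ have a colouring $f\colon V\to[k]$. The \emph{type} of an edge $uw$ is the set $\{f(u),f(w)\}$. For $I\subseteq[k]^{(2)}$, let $G_I$ be the graph on $V$ formed by the edges whose type lies in $I$. Put
\[
\alpha(\phi_k)=\sum_{H\in\mathcal{L}(k)}(-1)^{e(H)}\phi_k(H).
\]

\begin{lma}
\label{cancel}
Let $k\ge2$, and let $N$ be the number of colourful $k$-cliques in $G$. Then
\begin{equation}
\label{main}
\sum_{I\subseteq[k]^{(2)}}(-1)^{|I|}Z_k(G_I)=k!\,\alpha(\phi_k)\,N.
\end{equation}
The same holds if each $Z_k(G_I)$ is restricted to colourful tuples.
\end{lma}

\begin{proof}
A tuple $\mathbf{v}\in V^{\underline{k}}$ contributes $\sum_I(-1)^{|I|}\phi_k(G_I[\mathbf{v}])$ to the left-hand side.

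Suppose that some $p\in[k]^{(2)}$ is not the type of any edge spanned by $\mathbf{v}$. Then adding $p$ to $I$, or removing it, changes the sign but not the graph $G_I[\mathbf{v}]$. So the contribution is $0$.

Otherwise the $k$ vertices of $\mathbf{v}$ span edges of all $\binom{k}{2}$ types in $[k]^{(2)}$. This happens exactly when they form a colourful clique, and then each type occurs once. Hence $I\mapsto G_I[\mathbf{v}]$ is a bijection onto $\mathcal{L}(k)$ with $e(G_I[\mathbf{v}])=|I|$, and the contribution is $\alpha(\phi_k)$. There are $k!\,N$ such tuples, and all of them are colourful.
\end{proof}

\subsection{The reduction}
\label{reduction}

We can now prove the main hardness theorem, which is Theorem~2.4 of \cite{JM}.

\begin{thm}
\label{hard}
Let $\Phi$ be a property for which infinitely many $\phi_k$ are not identically zero. Suppose that, for each $k$, the graphs $H$ with $\phi_k(H)=1$ are all even or all odd. Then \pc{ISWP}$(\Phi)$ and \pc{MISWP}$(\Phi)$ are \#W[1]-complete under fpt Turing reductions.
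\end{thm}

\begin{proof}
Take an instance of \pc{Multicolour Clique} with $\ell$ colours. Compute the least $k\ge\max\{\ell,2\}$ for which $\phi_k$ is not identically zero. For each $j$ with $\ell<j\le k$, add one vertex of colour $j$, adjacent to all other vertices. The resulting $k$-coloured graph $G$ has the same number $N$ of colourful cliques as the original.

The sum $\alpha(\phi_k)$ has a non-zero term, and all its non-zero terms have the same sign. So $\alpha(\phi_k)\neq0$, and \eqref{main} gives $N$ after $2^{\binom{k}{2}}$ calls, with parameter $k$, to an oracle for either problem. Since $k$ and $\alpha(\phi_k)$ are computable from $\ell$, this is an fpt Turing reduction.

Membership in \#W[1], first noted in \cite{JMconn}, is routine. The condition $\phi_k(G[x_1,\dots,x_k])=1$ is a Boolean combination of the statements $x_ix_j\in E$, computable from $k$. Take its conjunction with $D(x_i,x_j)$ for all $i<j$, where the relation $D$ means ``distinct'' for \pc{ISWP}$(\Phi)$ and ``differently coloured'' for \pc{MISWP}$(\Phi)$. Now apply (F2).
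\end{proof}

\begin{cor}
\pc{Even Subgraph} and \pc{Odd Subgraph} are \#W[1]-complete under fpt Turing reductions.
\end{cor}

\begin{proof}
Let $\phi_k$ indicate the desired parity. Then Theorem~\ref{hard} applies, and $Z_k(G)$ is $k!$ times the number of subgraphs sought. For membership, take $D$ to be a strict linear order on $V$ in the proof above.
\end{proof}

\section{Decision and approximate counting}
\label{approx}

Section~\ref{background} contains the dimension count. We apply it to graphs in Section~\ref{structural}, and give the algorithms in Section~\ref{algorithms}.

\subsection{Background}
\label{background}

Let $|V|=n$, and let $h$ be a function from $V^{(k)}$ to a field. For a permutation $\sigma$ of $V$, write $h_\sigma(U)=h(\sigma(U))$.

\begin{lma}
\label{cover}
If $h$ is not identically zero and the functions $h_\sigma$ span a space of dimension $d$, then $h$ is non-zero on at least $\binom{n}{k}/d$ sets.
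\end{lma}

\begin{proof}
Choose a basis of this space from among the $h_\sigma$. Any $k$-set $U$ can be permuted to one on which $h$ is non-zero, so some $h_\sigma$ is non-zero at $U$, and therefore so is some member of the basis. Thus the supports of the $d$ basis functions cover $V^{(k)}$. Each has the same size as the support of $h$.
\end{proof}

We also use the Chernoff bound \cite[Chapter~4]{MU}: if $X$ is binomial with mean $\mu$ and $0<\epsilon<1$, then $\mathbb{P}[|X-\mu|>\epsilon\mu]\le2\exp(-\epsilon^2\mu/3)$.

\subsection{Structural results}
\label{structural}

The next theorem contains Theorems 3.10 and 3.11 of \cite{JM}. Those assume $k\ge3$ and $n\ge2^{2k}$, and have $2^{2k^2+1}k^2n^2$ in place of $n^2$.

\begin{thm}
\label{density}
Let $G=(V,E)$ have $n\ge k\ge1$ vertices. The number of even $k$-vertex induced subgraphs of $G$ is either $0$ or at least $\binom{n}{k}/n^2$. The same is true of the number of odd ones.
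\end{thm}

\begin{proof}
Define $h\colon V^{(k)}\to\mathbb{F}_2$ by $h(U)=c+e(G[U])$, with $c=1$ in the even case and $c=0$ in the odd case. The support of $h$ is the family to be counted. For $uw\in V^{(2)}$, let $\chi_{uw}(U)$ be $1$ if $u,w\in U$ and $0$ otherwise. Then
\[
h_\sigma=c+\sum_{uw\,:\,\sigma(u)\sigma(w)\in E}\chi_{uw}.
\]
So every $h_\sigma$ lies in the span of $1+\binom{n}{2}\le n^2$ fixed functions. Apply Lemma~\ref{cover}.
\end{proof}

This is all that the approximation scheme needs. For the decision problems we also determine when a count is zero. The proof combines a second difference, in the spirit of polynomial distance lemmas, with a standard observation about triples from the theory of two-graphs.

\begin{prop}
\label{constant}
Let $G=(V,E)$ have $n$ vertices, and let $2\le k\le n-2$. All $k$-vertex induced subgraphs of $G$ have the same parity if and only if one of $G$ and $\overline{G}$ is edgeless, or $k$ is odd and one of $G$ and $\overline{G}$ is complete bipartite.
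\end{prop}

\begin{proof}
Both conditions are invariant under complementation. In a complete bipartite graph, a $k$-set with $i$ vertices on one side spans $i(k-i)$ edges. This is always even when $k$ is odd, which proves sufficiency.

Conversely, suppose that all $k$-sets have the same parity. Given distinct vertices $a,b,c,d$, choose a set $R$ of $k-2$ further vertices. The four sets $R\cup\{x,y\}$, with $x\in\{a,b\}$ and $y\in\{c,d\}$, span an even number of edges in total. In this total, each edge meeting $R$ is counted an even number of times. So an even number of $ac,ad,bc,bd$ are edges, and the triples $abc$ and $abd$ have the same parity. Changing one vertex at a time, we see that all triples have the same parity. After complementing if necessary, they are all even.

Fix a vertex $v$, and let $B$ be its neighbourhood. The triples containing $v$ show that the edges of $G$ are exactly the pairs with one end in $B$. So $G$ is edgeless or complete bipartite. In the second case, exchanging a vertex of a $k$-set for one on the other side changes $i$ by one. For even $k$ this changes the parity of $i(k-i)$, so $k$ must be odd.
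\end{proof}

The common parity is even when $G$ itself is the edgeless or complete bipartite graph in the proposition, and is that of $\binom{k}{2}$ when $\overline{G}$ is. This gives Corollaries 3.7 and 3.8 of \cite{JM}, with $n\ge k+2$ in place of $n\ge2^{2k}$.

\subsection{Algorithmic implications}
\label{algorithms}

We treat the decision problems first.

\begin{thm}
Whether an $n$-vertex graph has an even (respectively odd) $k$-vertex induced subgraph can be decided in time $O(n^2)$, uniformly in $k$.
\end{thm}

\begin{proof}
The cases $k=1$ and $k>n$ are trivial. For $k=n$ and $k=n-1$, inspect $e(G)$ and the numbers $e(G)-\deg(v)$ respectively. Otherwise, test the condition of Proposition~\ref{constant}, which takes time $O(n^2)$. If it fails, both parities occur. If it holds, inspect any one $k$-set.
\end{proof}

We finish with the approximation theorem, which is Theorem~3.14 of \cite{JM}.

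\begin{thm}
\label{fpras}
\pc{Even Subgraph} and \pc{Odd Subgraph} each have an FPRAS, and hence an FPTRAS.
\end{thm}

\begin{proof}
We may assume that $k\le n$. Draw $t=\lceil3n^2\epsilon^{-2}\ln(2/\delta)\rceil$ independent uniformly random $k$-sets. Let $X$ be the number that have the desired parity, and return $\binom{n}{k}X/t$. This takes polynomial time. If the true answer is $0$, so is the output. Otherwise $\mathbb{E}X\ge t/n^2$ by Theorem~\ref{density}, and the Chernoff bound shows that the relative error exceeds $\epsilon$ with probability at most $\delta$.
\end{proof}

\section{Conclusions and open problems}

The two main results of \cite{JM} come down to Lemmas~\ref{cancel} and~\ref{cover}. Parity enters the hardness proof only through the condition $\alpha(\phi_k)\ne0$, and the approximation proof only through a bound on dimension. The order $n^{-2}$ in Theorem~\ref{density} is best possible for fixed $k\ge2$: in a graph with one edge, the proportion of odd $k$-sets is $k(k-1)/(n(n-1))$.

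Jerrum and Meeks asked what happens when the number of edges is prescribed modulo a fixed $p>2$. For prime $p$, exact counting is \#W[1]-hard \cite{RS}, and our proof of approximability carries over. Indeed, the indicator of residue $r$ is $h(U)=1-(e(G[U])-r)^{p-1}$ over $\mathbb{F}_p$. Each $h_\sigma$ is a linear combination of the indicators of the conditions $W\subseteq U$ with $|W|\le2p-2$, of which there are at most $(n+1)^{2p-2}$. Lemma~\ref{cover} and sampling then give an FPRAS, as would the lemma of \cite{ABPSS}.

We leave two questions. Is there an equally short argument for arbitrary composite moduli, where no single field is available? And can Theorem~\ref{hard} be proved as simply with a number of oracle calls polynomial in $k$?

\end{document}
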